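\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\br}{\mathbf{r}}

\begin{document}
\title[Asymptotic orthogonality for lattices]{On asymptotic Schur orthogonality for lattices of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semisimple Lie group, lattice, tempered representation, asymptotic Schur orthogonality, Haagerup inequality}
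\subjclass{22D10, 22E40, 22E46}

\begin{abstract}
Bendikov, Boyer and Pittet showed that, in real rank one, the boundary representation of a lattice satisfies asymptotic Schur orthogonality for all vectors exactly when the lattice is cocompact. They predicted the same in every rank. We prove that cocompactness is always necessary, and that it is sufficient whenever each simple factor has rank one or restricted root system $A_2$, as $\mathrm{SL}_3(\R)$ does. For these groups we also determine all the lattices and tempered representations for which the Kazhdan--Yom Din relations hold along the lattice. The main step is the optimal Haagerup inequality for their cocompact lattices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Let $G\neq\{e\}$ be a connected semisimple Lie group with trivial centre and no compact factors. Fix a Haar measure, a maximal compact subgroup $K$, and the norm on the Lie algebra given by the Killing form and the Cartan involution. We write $n$ for the real rank of $G$ and $\ell$ for the number of indivisible positive restricted roots. For a unitary representation $(\pi,\mathcal H)$ we put $\phi_{v,w}(g):=\langle\pi(g)v,w\rangle$. Finally, set
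\[
\br(g):=\log\max\{\|\mathrm{Ad}(g)\|,\|\mathrm{Ad}(g^{-1})\|\},\qquad G_{<r}:=\{g\in G\mid \br(g)<r\}.
\]

Kazhdan and Yom Din \cite{KYD} proposed that Schur's relations extend to tempered representations once the integrals are truncated and renormalised. Building on their work, Aubert and La Rosa obtained the following.

\begin{thm}[{\cite[Theorem 1.7]{KYD}, \cite[Theorem 1.3]{ALR}}]\label{ALR}
Let $(\pi,\mathcal H)$ be a tempered irreducible unitary representation of $G$. There are $\bd(\pi)\in\mathbb Z_{\geq0}$ and $\bff(\pi)>0$ such that, for all $K$-finite $v_1,\dots,v_4$,
\[
\lim_{r\to\infty}\frac1{r^{\bd(\pi)}}\int_{G_{<r}}\phi_{v_1,v_2}(g)\overline{\phi_{v_3,v_4}(g)}\,dg=\frac{\langle v_1,v_3\rangle\overline{\langle v_2,v_4\rangle}}{\bff(\pi)} .
\]
\end{thm}

One always has $\bd(\pi)\leq n+2\ell$. Equality holds for the boundary representation $\pi_0$, the quasi-regular representation on $L^2(B)$, where $B$ is the quotient of $G$ by a minimal parabolic subgroup. Its coefficient $\Xi:=\phi_{1,1}$ is the Harish-Chandra function.

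We ask what remains of these relations when the integral is replaced by a sum over a lattice $\Gamma\subset G$. For boundary representations of hyperbolic groups, relations of this kind are due to Boyer and Garncarek \cite{BG}. Let $L(g)$ be the Riemannian distance from $K$ to $gK$ in $G/K$, and let $\Gamma_T:=\{\gamma\in\Gamma\mid L(\gamma)<T\}$. Bendikov, Boyer and Pittet \cite[Theorem 1.1]{BBP} proved that, for every lattice, the coefficients of $\pi_0$ satisfy
\begin{equation}\label{BBPrel}
\lim_{T\to\infty}\frac1{|\Gamma_T|}\sum_{\gamma\in\Gamma_T}\frac{\phi_{v_1,v_2}(\gamma)\overline{\phi_{v_3,v_4}(\gamma)}}{\Xi(\gamma)^2}=\langle v_1,v_3\rangle\overline{\langle v_2,v_4\rangle}
\end{equation}
whenever the $v_i$ are continuous functions on $B$. They proved the next statement for $n=1$ \cite[Corollary 1.2]{BBP}, and wrote that it probably holds in any rank.

\begin{conj}[Bendikov--Boyer--Pittet]\label{conj}
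Relation \eqref{BBPrel} holds for all $v_1,\dots,v_4\in L^2(B)$ if and only if $\Gamma$ is cocompact.
\end{conj}

We say that $G$ is in the \textbf{class $\mathcal L$} if each of its simple factors has real rank one or restricted root system $A_2$. The factors of the second kind are the adjoint forms of $\mathrm{SL}_3(\R)$, $\mathrm{SL}_3(\mathbb C)$, $\mathrm{SL}_3(\mathbb H)$ and $E_{6(-26)}$. Our first result is the following.

\begin{thm}\label{main1}
Conjecture \ref{conj} holds for every group in the class $\mathcal L$. Its ``only if'' part holds for every $G$.
\end{thm}

The normalisation of Kazhdan and Yom Din makes sense for every tempered irreducible representation. With $\Gamma_{<r}:=\Gamma\cap G_{<r}$, the relation to consider is
\begin{equation}\label{KYDrel}
\lim_{r\to\infty}\frac1{r^{\bd(\pi)}}\sum_{\gamma\in\Gamma_{<r}}\phi_{v_1,v_2}(\gamma)\overline{\phi_{v_3,v_4}(\gamma)}=\frac{\langle v_1,v_3\rangle\overline{\langle v_2,v_4\rangle}}{\vol(\Gamma\backslash G)\,\bff(\pi)} .
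\end{equation}

\begin{thm}\label{main2}
Let $\Gamma$ be a lattice in $G$ and let $(\pi,\mathcal H)$ be a tempered irreducible unitary representation of $G$.
\begin{enumerate}
\item Suppose that $\Gamma$ is irreducible and $\bd(\pi)>0$, or that $\bd(\pi)=n+2\ell$. Then \eqref{KYDrel} holds for all $K$-finite vectors.
\item If \eqref{KYDrel} holds for all vectors of $\mathcal H$, then $\Gamma$ is cocompact and $\bd(\pi)=n+2\ell$.
\item If $G$ is in the class $\mathcal L$, the converse of (2) holds.
\end{enumerate}
\end{thm}

To pass from a dense subspace to all vectors we need a bound that is uniform in the vectors and has exactly the right order of growth. Let $\kappa\colon G\to\fa^+$ be the Cartan projection to the closed positive chamber. For $H\in\fa^+$ and $c\geq1$, put
\[
S(H,c):=\{g\in G\mid\|\kappa(g)-H\|\leq c\},\qquad \Pi(H):=\prod_\alpha\bigl(1+\alpha(H)\bigr),
\]
where $\alpha$ runs over the indivisible positive roots. Let $\lambda$ be the left regular representation of $\Gamma$.

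\begin{thm}[Optimal Haagerup inequality]\label{haag}
Let $G$ be in the class $\mathcal L$, let $\Gamma$ be a cocompact lattice and let $c\geq1$. There is $C>0$ such that, for every $H\in\fa^+$ and every function $f$ supported in $\Gamma\cap S(H,c)$,
\[
\|\lambda(f)\|\leq C\,\Pi(H)\,\|f\|_2 .
\]
If $c$ is large enough, the factor $\Pi(H)$ is optimal for every $H$, up to a constant independent of $H$.
\end{thm}

It follows that $\|\lambda(f)\|\leq Cr^{\ell+n/2}\|f\|_2$ for $f$ supported in $\Gamma_{<r}$, $r\geq1$. By Theorem \ref{main2}(1) for $\pi_0$, this exponent cannot be lowered. For instance, a cocompact lattice of $\mathrm{SL}_3(\R)$ has degree of rapid decay exactly $4$, in the terminology of \cite{Nica}.

A bound by some power of $r$ is property RD, which goes back to Haagerup \cite{Haa} and Jolissaint \cite{Jol}. Valette conjectured it for all cocompact lattices. In the class $\mathcal L$ it is due to Lafforgue \cite{Laf} and Chatterji \cite{Cha}; see \cite{MTY} for a weaker decay estimate for general cocompact lattices. Lafforgue's proof adapts that of Ramagge, Robertson and Steger \cite{RRS} for $\widetilde A_2$-buildings, which Boyer and Nguyen \cite{BN} have recently revisited through boundary representations. The bound of \cite{RRS} exceeds the one for radial functions by the square root of the length. Any unbounded loss of this kind is too large for the orthogonality relations.

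\begin{rem}
Outside the class $\mathcal L$, for example for groups locally isomorphic to $\mathrm{Sp}_4(\R)$ or $\mathrm{SL}_4(\R)$, we do not prove that cocompactness is sufficient. Section \ref{sec:4} shows that, for any $G$, relation \eqref{KYDrel} for all vectors of $\pi_0$ is equivalent to property RD with the exponent $\ell+n/2$.
\end{rem}

Let us explain how the loss is avoided. In type $A_2$, a triangle consists, up to bounded error, of a flat equilateral core with a leg attached to each corner. The method of \cite{RRS} and \cite{Laf} removes the three legs and applies the Cauchy--Schwarz inequality to the cores of a given side $p$. This produces two cores on a common base. They coincide up to some height and then separate into two tips of side $k\leq p$. Each $k$ contributes a bounded amount, and the sum over $k$ is the loss.

We use the same doubling, but we remove only the leg opposite the base. The expression that bounds the contribution of $k$ then does not involve $p$, and different values of $p$ account for different terms of it. Hence all values of $p$ can be summed at once, and the sum over $k$ replaces the sum over $p$ instead of multiplying it. The article is arranged as follows.

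\medskip
\textbf{Section \ref{sec:2}:} We collect the facts we use about the Cartan projection, tempered representations and lattices, together with the description of triangles due to Lafforgue and Chatterji (Proposition \ref{triangles}).

\medskip
\textbf{Section \ref{sec:3}:} We estimate the convolution of two functions, each supported in a single shell (Proposition \ref{twoshells}), and deduce Theorem \ref{haag}.

\medskip
\textbf{Section \ref{sec:4}:} We transfer Theorem \ref{ALR} to lattices by mixing (Proposition \ref{Kfinite}), and then prove Theorems \ref{main2} and \ref{main1}.

\section{Recollections on semisimple groups and their lattices}\label{sec:2}

Let $X=G/K$, with base point $o$. When an element $g\in G$ is used as a point of $X$, it stands for $go$. We put $\kappa(go,ho):=\kappa(g^{-1}h)$. Then $L(g)=\|\kappa(g)\|$ and $\kappa(y,x)=\iota\kappa(x,y)$, where $\iota$ is the opposition involution. The function $\br$ is symmetric, subadditive and comparable to $L$. By \cite[Lemma 2.3]{Kas},
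\begin{equation}\label{lip}
\|\kappa(agb)-\kappa(g)\|\leq L(a)+L(b)\qquad(a,g,b\in G).
\end{equation}
Let $\rho$ be the half sum of the positive roots, counted with multiplicities. The integration formula for the Cartan decomposition gives, for fixed $c\geq 1$,
\begin{equation}\label{volume}
\vol\,S(H,c)\asymp e^{2\rho(H)}\qquad(H\in\fa^+).
\end{equation}

For each fundamental weight $\chi$, the function $\chi\circ\kappa$ is subadditive, because a positive multiple of it is the logarithm of the operator norm in a finite-dimensional representation. Moreover $\rho$ is $\iota$-invariant and is a combination of the fundamental weights with positive coefficients. Hence
\[
d(x,y):=\rho(\kappa(x,y))
\]
is a $G$-invariant distance on $X$, comparable to the Riemannian one. It is the sum of the corresponding distances on the simple factors.

\begin{definition}
A sequence $(x_0,\dots,x_k)$ in $X$ is \textbf{$\delta$-straight} if
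\[
\textstyle\sum_i d(x_{i-1},x_i)\leq d(x_0,x_k)+\delta .
\]
A point $m$ is a \textbf{$\delta$-centre} of $(x,y,z)$ if $(x,m,y)$, $(y,m,z)$ and $(z,m,x)$ are $\delta$-straight.
\end{definition}

Subsequences and reversals of $\delta$-straight sequences are $\delta$-straight. If $(x,x',z)$ and $(x',m,z)$ are $\delta$-straight, then $(x,x',m,z)$ is $2\delta$-straight. Every fundamental weight is non-negative on $\sum_i\kappa(x_{i-1},x_i)-\kappa(x_0,x_k)$, so a $\delta$-straight sequence satisfies
\begin{equation}\label{additive}
\textstyle\sum_i\kappa(x_{i-1},x_i)=\kappa(x_0,x_k)+O(\delta).
\end{equation}

We turn to representations. By Anker \cite{Ank},
\begin{equation}\label{Xi}
\Xi(g)\asymp\Pi(\kappa(g))\,e^{-\rho(\kappa(g))},\qquad\text{hence}\qquad\int_{G_{<r}}\Xi(g)^2\,dg\asymp r^{n+2\ell}\quad(r\geq1).
\end{equation}
Every $K$-finite coefficient of a tempered representation is $O(\Xi)$ by \cite{CHH}. This gives $\bd(\pi)\leq n+2\ell=\bd(\pi_0)$.

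\begin{prop}\label{lattice}
Let $\Gamma$ be a lattice in $G$.
\begin{enumerate}
\item For every non-zero tempered representation $\pi$ of $G$ and every finitely supported $f$ on $\Gamma$, we have $\|\pi(f)\|=\|\lambda(f)\|$.
\item If $\Gamma$ is not cocompact, it contains an element $u$ of infinite order with $L(u^k)=O(\log k)$ as $k\to\infty$.
\item We have $|\Gamma_T|\asymp T^{(n-1)/2}e^{2\|\rho\|T}$ as $T\to\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
The restriction $\pi|_\Gamma$ is weakly contained in $\lambda$, and the reduced $C^*$-algebra of $\Gamma$ is simple by \cite{BCH}. This proves (1). By \cite{KM}, a non-cocompact lattice contains a non-trivial unipotent element, which proves (2). For (3), see \cite{EM} and \cite[Section 4.1]{BBP}.
\end{proof}

Now let $G$ be in the class $\mathcal L$. In a factor of type $A_2$, denote the two fundamental coweights by $\omega_+$ and $\omega_-$, so that $\iota\omega_\pm=\omega_\mp$. An \textbf{equilateral triangle of sign $\pm$} in this factor is a translate of a triple
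\[
\bigl(o,\ \exp(p\,\omega_\pm)o,\ \exp(p\,\omega_\mp)o\bigr),\qquad p\geq0 .
\]
In a factor of rank one, an equilateral triangle is a triple of equal points.

Let $I$ index the factors of type $A_2$ and let $\epsilon\in\{\pm\}^I$. A triple $(x,y,z)$ in $X$ is equilateral of sign $\epsilon$ if each of its components is equilateral, with sign $\epsilon_i$ for $i\in I$. In that case
\[
\kappa(x,y)=\kappa(y,z)=\kappa(z,x)\ \in\ \mathcal C_\epsilon:=\sum_{i\in I}\R_{\geq0}\,\omega^{(i)}_{\epsilon_i},
\]
and we call this vector the \textbf{side} of the triangle.

\begin{prop}[Lafforgue, Chatterji]\label{triangles}
Let $G$ be in the class $\mathcal L$.
\begin{enumerate}
\item There is $\delta>0$ such that, for all $x,y,z\in X$, there is an equilateral triangle $(x',y',z')$ for which $(x,x',y',y)$, $(y,y',z',z)$ and $(z,z',x',x)$ are $\delta$-straight.
\item For every $\delta_0>0$ there is $\delta>0$ with the following property. If $(x,y,z)$ and $(x_1,y_1,z_1)$ are equilateral of the same sign and $d(x,x_1),d(y,y_1)\leq\delta_0$, then $(x,z,z_1)$ and $(y,z,z_1)$ have $\delta$-centres.
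\end{enumerate}
\end{prop}
\begin{proof}
Both assertions can be checked factor by factor. In rank one, (1) is Gromov hyperbolicity and (2) is trivial. In type $A_2$ they are the geometric statements from which property (K) is deduced in \cite[Section 3]{Laf} for $\R$ and $\mathbb C$, and in \cite{Cha} for $\mathrm{SL}_3(\mathbb H)$ and $E_{6(-26)}$. The Finsler distance used there is proportional to $d$. Straight sequences are called $\delta$-paths there, and triples with a centre are called retractable.
\end{proof}

\section{Convolution on cocompact lattices}\label{sec:3}

In this section $\Gamma$ is a cocompact lattice, $c\geq1$ is fixed, and $\Gamma(H):=\Gamma\cap S(H,c)$. Functions on $\Gamma$ are non-negative and finitely supported. This is no restriction for Theorem \ref{haag}, since $|f*w|\leq|f|*|w|$.

Implied constants depend only on $G$, $\Gamma$, $c$, and on $\delta$ when it appears in a statement. We write $H\approx H'$ if $\|H-H'\|=O(1)$. The words ``straight'' and ``centre'' without a parameter refer to a parameter that is $O(1)$. We fix a maximal $1$-separated subset $\mathcal N$ of $\fa^+$, so that the shells $\Gamma(\mu)$, $\mu\in\mathcal N$, cover $\Gamma$.

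\subsection{Triangles with a centre}
The three lemmas of this subsection hold for every $G$.

\begin{lem}\label{count}
Let $\delta>0$, $g\in G$ and $H\in\fa$. The number of $u\in\Gamma$ such that $(e,u,g)$ is $\delta$-straight and $\|\kappa(u)-H\|\leq\delta$ is $O(1)$.
\end{lem}
\begin{proof}
Let $E$ be the set of these elements. Pick $u_0\in E$ and put $\mu=\kappa(u_0)$ and $\nu=\kappa(u_0^{-1}g)$. By \eqref{additive} there is $c_1=O(1)$ such that $u\in S(\mu,c_1)$ and $u^{-1}g\in S(\nu,c_1)$ for all $u\in E$. Fix a neighbourhood $U\subset\{L\leq1\}$ of $e$ whose translates $\gamma U$, $\gamma\in\Gamma$, are disjoint.

Every $g'\in S(\kappa(g),1)$ can be written $g'=kgb$ with $k\in K$ and $L(b)\leq1$. By \eqref{lip}, each $h\in kEU$ satisfies $h\in S(\mu,c_1+2)$ and $h^{-1}g'\in S(\nu,c_1+2)$. So the convolution on $G$ of the indicator functions of these two sets is at least $|E|\,\vol(U)$ on $S(\kappa(g),1)$. Integrating and using \eqref{volume}, we get
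\[
|E|\,e^{2\rho(\kappa(g))}\ll e^{2\rho(\mu+\nu)}\leq e^{2\rho(\kappa(g))+2\delta}.\qedhere
\]
\end{proof}

The next operation removes a leg of shape $\mu$. For a function $h$ on $\Gamma$, $\mu\in\fa^+$ and $\delta>0$, define
\begin{equation}\label{trim}
h_\mu(x):=\Bigl(\sum_a h(a^{-1}x)^2\Bigr)^{1/2}\qquad(x\in\Gamma),
\end{equation}
where $a$ runs over the elements of $\Gamma(\mu)$ such that $(a,e,x)$ is $\delta$-straight.

\begin{lem}\label{trimnorm}
We have $\|h_\mu\|_2\ll\|h\|_2$.
\end{lem}
\begin{proof}
Fix $g\in\Gamma$. If a pair $(a,x)$ occurs in \eqref{trim} and $a^{-1}x=g$, then $(e,a^{-1},g)$ is $\delta$-straight and $\kappa(a^{-1})\approx\iota\mu$. By Lemma \ref{count} there are $O(1)$ such pairs.
\end{proof}

For $Q\in\fa^+$ and $\delta>0$, define
\begin{equation}\label{Phi}
\Phi_{h,Q}(g):=\sum_x h(x)\,h(g^{-1}x)\qquad(g\in\Gamma),
\end{equation}
where $x$ runs over the elements of $\Gamma$ such that $(x,e,g)$ has a $\delta$-centre $m$ with both $\kappa(e,m)$ and $\kappa(g,m)$ within $\delta$ of $Q$. The following is Haagerup's argument \cite{Haa}.

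\begin{lem}\label{centre}
We have $\|\Phi_{h,Q}\|_2\ll\|h\|_2^2$.
\end{lem}
\begin{proof}
Since $\Gamma$ is cocompact, the centres may be taken in $\Gamma$ after replacing $\delta$ by a larger constant $\delta'$. Define a matrix $T$ on $\Gamma\times\Gamma$ by $T(a,b)=h(ab)$ if $\|\kappa(a)-Q\|\leq\delta'$ and $(e,a,ab)$ is $\delta'$-straight, and $T(a,b)=0$ otherwise. By Lemma \ref{count}, its Hilbert--Schmidt norm is $O(\|h\|_2)$.

If $x$ occurs in \eqref{Phi} with centre $a\in\Gamma$, and $b=a^{-1}x$, then $h(x)=T(a,b)$ and $h(g^{-1}x)=T(g^{-1}a,b)$. Therefore
\[
\Phi_{h,Q}(g)\leq\sum_a(TT^*)(a,g^{-1}a),
\]
where $a$ is subject to $(e,a,g)$ being $\delta'$-straight and $\|\kappa(a)-Q\|\leq\delta'$. This sum has $O(1)$ terms by Lemma \ref{count}, and the pair $(a,g^{-1}a)$ determines $g$. Hence $\|\Phi_{h,Q}\|_2\ll\|TT^*\|_{\mathrm{HS}}\ll\|h\|_2^2$.
\end{proof}

\subsection{The product of two shells}
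From now on in this section, $G$ is in the class $\mathcal L$ and $H\in\fa^+$ is given. Let $I$ and $J$ index the factors of type $A_2$ and of rank one. For each factor, let $m_i$ and $M_i$ be the least and the greatest value of $1+\alpha(H)$ as $\alpha$ runs over its simple roots. Put
\[
\mathsf m:=\prod_{i\in I}m_i,\qquad\mathsf M:=\prod_{i\in I}M_i,\qquad\mathsf R:=\prod_{j\in J}M_j .
\]
Then
\begin{equation}\label{Pi}
\Pi(H)\asymp\mathsf m\,\mathsf M^2\,\mathsf R .
\end{equation}

\begin{prop}\label{twoshells}
Let $f$ be supported in $\Gamma(H)$ and let $w$ be supported in $\Gamma(\nu)$, where $\nu\in\fa^+$ is arbitrary. Then
\[
\|f*w\|_2^2\ll\mathsf m^2\,\mathsf M^2\,\mathsf R\ \|f\|_2^2\,\|w\|_2^2 .
\]
\end{prop}
\begin{proof}
\emph{Step 1: labelling the triangles.} We have $(f*w)(y)=\sum_zf(z)w(z^{-1}y)$. For each pair $(y,z)$ giving a non-zero term, apply Proposition \ref{triangles}(1) to $(e,y,z)$. We obtain an equilateral triangle $(x',y',z')$, of sign $\epsilon$ and side $P\in\mathcal C_\epsilon$. Choose $s,t,u\in\Gamma$ at distance $O(1)$ from $x',y',z'$ respectively, and $\mu\in\mathcal N$ with $u^{-1}z\in\Gamma(\mu)$. We call $\sigma=(\mu,\epsilon,s,t)$ the \emph{label} of $(y,z)$ and $u$ its \emph{apex}.

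Put $A=\kappa(e,x')$ and $A'=\kappa(y',y)$. Applying \eqref{additive} to the three sides of the triangle gives
\begin{equation}\label{sides}
H\approx A+\iota P+\mu,\qquad\nu\approx\iota\mu+\iota P+A',\qquad\kappa(y)\approx A+P+A' .
\end{equation}
We draw three conclusions.
\begin{enumerate}
\item[(a)] In total, $O(\mathsf m\mathsf M\mathsf R)$ values of $\mu$ occur, and the component of $P$ in the factor $i\in I$ has norm $O(M_i)$.
\item[(b)] For a given $y$, only $O(\mathsf m)$ values of $\mu$ occur.
\item[(c)] For given $y$ and $\mu$, only $O(1)$ labels occur.
\end{enumerate}
All the summands in \eqref{sides} lie in $\fa^+$. So $\alpha(\mu)$ and $\alpha(\iota P)$ lie between $0$ and $\alpha(H)+O(1)$ for every simple root $\alpha$, which proves (a).

Next, $Z:=H+\nu-\kappa(y)$ satisfies
\[
Z\approx\mu+\iota\mu+2\iota P-P,\qquad\text{and so}\qquad \iota Z-Z\approx3(P-\iota P).
\]
If a component of $P$ is $p\,\omega_\pm$, the corresponding component of $P-\iota P$ is $\pm p(\omega_+-\omega_-)$. Hence $y$ determines $P$, and then $\mu+\iota\mu$, up to $O(1)$. In a factor of rank one this determines the component of $\mu$. In a factor $i\in I$ it determines the sum of the values of the two simple roots on $\mu$, and one of these values is $O(m_i)$. This proves (b).

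Finally, $y$ and $\mu$ determine $A$ up to $O(1)$ by \eqref{sides}. The sequences $(e,s,y)$ and $(e,t,y)$ are straight, with $\kappa(s)\approx A$ and $\kappa(t)\approx A+P$. So (c) follows from Lemma \ref{count}.

\medskip
\emph{Step 2: removing one leg.} Let $\check f(x)=f(x^{-1})$. Put $F_\mu=(\check f)_\mu$ and $W_\mu=w_\mu$ as in \eqref{trim}, with a sufficiently large $\delta=O(1)$. If $(y,z)$ has label $\sigma$ and apex $u$, then $a=u^{-1}z$ lies in $\Gamma(\mu)$, and both $(a,e,u^{-1})$ and $(a,e,u^{-1}y)$ are straight. Moreover
\[
f(z)\,w(z^{-1}y)=\check f(a^{-1}u^{-1})\,w(a^{-1}u^{-1}y).
\]
Let $U(y,\sigma)$ be the set of apices of the pairs $(y,z)$ with label $\sigma$. The Cauchy--Schwarz inequality in $a$ yields
\[
(f*w)(y)\leq\sum_\sigma\ \sum_{u\in U(y,\sigma)}F_\mu(u^{-1})\,W_\mu(u^{-1}y).
\]
By (b) and (c), the outer sum has $O(\mathsf m)$ terms. We apply the Cauchy--Schwarz inequality to it, expand the square of the inner sum, and use (c) once more. This gives
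\begin{equation}\label{four}
\|f*w\|_2^2\ll\mathsf m\sum_\mu\Sigma_\mu,
\end{equation}
where
\[
\Sigma_\mu:=\sum_{(y,u,u_1)}F_\mu(u^{-1})F_\mu(u_1^{-1})\,W_\mu(u^{-1}y)W_\mu(u_1^{-1}y).
\]
The last sum runs, without repetition, over the triples such that $u,u_1\in U(y,\sigma)$ for some label $\sigma$ with first entry $\mu$. Note that $F_\mu$ and $W_\mu$ do not depend on $P$, and that $\Sigma_\mu$ includes the cores of all sizes.

\medskip
\emph{Step 3: two cores on a common base.} Take a triple occurring in $\Sigma_\mu$. It comes from two equilateral triangles $(x',y',z')$ and $(x_1',y_1',z_1')$ of the same sign $\epsilon$. The points $x',x_1'$ are at distance $O(1)$ from $s$, the points $y',y_1'$ from $t$, and $z',z_1'$ from $u,u_1$ respectively. In particular the two sides agree up to $O(1)$; let $P$ be the first. By Proposition \ref{triangles}(2), $(x',z',z_1')$ has a centre $q$ and $(y',z',z_1')$ has a centre $q'$.

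The sequences $(e,x',z')$ and $(e,x',z_1')$ are straight, so $q$ is a centre of $(e,u,u_1)$. In the same way, $q'$ is a centre of $(y,u,u_1)$. By \eqref{additive},
\[
\kappa(u,q)+\kappa(q,x')\approx P\approx\kappa(u_1,q)+\kappa(q,x').
\]
Thus $\kappa(u,q)\approx\kappa(u_1,q)$, and $0\leq\alpha(\kappa(u,q))\leq\alpha(P)+O(1)$ for every simple root $\alpha$. Hence there is $Q=\sum_{i\in I}k_i\,\omega^{(i)}_{\epsilon_i}$, with integers $0\leq k_i\ll M_i$, such that
\begin{equation}\label{Q1}
\kappa(u,q)\approx\kappa(u_1,q)\approx Q .
\end{equation}
All the vectors $Q$ that arise belong to one set $\mathcal Q$ of cardinality $O(\mathsf M)$.

Since $\kappa(z',y')=\iota P$, the same reasoning gives $Q'\in\mathcal C_\epsilon$ with $\kappa(u,q')\approx\kappa(u_1,q')\approx\iota Q'$. Both $(u,q,u_1)$ and $(u,q',u_1)$ are straight, so
\[
Q+\iota Q\approx\kappa(u,u_1)\approx Q'+\iota Q' .
\]
The map $1+\iota$ is injective on the span of $\mathcal C_\epsilon$. Therefore $Q'\approx Q$, and
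\begin{equation}\label{Q2}
\kappa(u,q')\approx\kappa(u_1,q')\approx\iota Q .
\end{equation}

\medskip
\emph{Step 4: summing along the other diagonal.} Make the injective change of variables
\[
(y,u,u_1)\longmapsto(g,x,\tilde x):=(u^{-1}u_1,\ u^{-1},\ u^{-1}y).
\]
The summand of $\Sigma_\mu$ becomes $F_\mu(x)F_\mu(g^{-1}x)\cdot W_\mu(\tilde x)W_\mu(g^{-1}\tilde x)$. Translate Step 3 by $u^{-1}$, and take $\delta=O(1)$ large enough in \eqref{Phi}. Then \eqref{Q1} says that $x$ occurs in the sum defining $\Phi_{F_\mu,Q}(g)$, and \eqref{Q2} says that $\tilde x$ occurs in the sum defining $\Phi_{W_\mu,\iota Q}(g)$. By the Cauchy--Schwarz inequality and Lemmas \ref{centre} and \ref{trimnorm},
\[
\Sigma_\mu\leq\sum_{Q\in\mathcal Q}\sum_{g\in\Gamma}\Phi_{F_\mu,Q}(g)\,\Phi_{W_\mu,\iota Q}(g)\ll\mathsf M\,\|f\|_2^2\|w\|_2^2 .
\]
Inserting this in \eqref{four} and using (a) completes the proof.
\end{proof}

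\subsection{The Haagerup inequality}

\begin{proof}[Proof of Theorem \ref{haag}]
Let $f$ be supported in $\Gamma(H)$ and let $w$ be arbitrary. Write $w=\sum_{\nu\in\mathcal N}w^\nu$, where the $w^\nu$ have disjoint supports and $w^\nu$ is supported in $\Gamma(\nu)$. Suppose that $(f*w^\nu)(y)\neq0$. Applying \eqref{lip} in each simple factor shows that the $i$-th component of $\kappa(y)-\nu$ has norm $O(M_i)$. For a given $y$, this leaves $O(\mathsf M^2\mathsf R)$ values of $\nu$. By Proposition \ref{twoshells} and \eqref{Pi},
\[
\|f*w\|_2^2\ll\mathsf M^2\mathsf R\sum_\nu\|f*w^\nu\|_2^2\ll\mathsf m^2\mathsf M^4\mathsf R^2\,\|f\|_2^2\|w\|_2^2\ll\Pi(H)^2\|f\|_2^2\|w\|_2^2 .
\]

For optimality, choose a compact set $\Omega$ with $G=\Gamma\Omega$ and suppose that $c\geq1+\max_\Omega L$. Then $S(H,1)\subset\Gamma(H)\Omega$, so $|\Gamma(H)|\gg e^{2\rho(H)}$ by \eqref{volume}. Let $f$ be the indicator function of $\Gamma(H)$. Proposition \ref{lattice}(1) and \eqref{Xi} give
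\[
\|\lambda(f)\|\geq\sum_{\gamma\in\Gamma(H)}\Xi(\gamma)\gg\Pi(H)\,e^{-\rho(H)}\,|\Gamma(H)|\gg\Pi(H)\,\|f\|_2 .\qedhere
\]
\end{proof}

\begin{cor}\label{shell}
Let $G$ be in the class $\mathcal L$, let $\Gamma$ be cocompact, and let $(\pi,\mathcal H)$ be a tempered representation of $G$. For all $v,w\in\mathcal H$ and $H\in\fa^+$,
\[
\sum_{\gamma\in\Gamma(H)}|\phi_{v,w}(\gamma)|^2\ll\Pi(H)^2\,\|v\|^2\|w\|^2 .
\]
\end{cor}
\begin{proof}
Let $f$ be the restriction of $\overline{\phi_{v,w}}$ to $\Gamma(H)$. Then $\|f\|_2^2=\langle\pi(f)v,w\rangle\leq\|\lambda(f)\|\,\|v\|\,\|w\|$, and Theorem \ref{haag} applies.
\end{proof}

\section{Asymptotic orthogonality}\label{sec:4}

We return to an arbitrary $G$ and an arbitrary lattice $\Gamma$. We first prove part (1) of Theorem \ref{main2}. The proof follows the method of counting lattice points by mixing, due to Margulis and developed in \cite{EM}.

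\begin{prop}\label{Kfinite}
Let $\pi$ be tempered and irreducible. Suppose that $\Gamma$ is irreducible and $\bd(\pi)>0$, or that $\bd(\pi)=n+2\ell$. Then \eqref{KYDrel} holds for all $K$-finite vectors.
\end{prop}
\begin{proof}
By polarisation it suffices to treat
\[
N(r):=\sum_{\gamma\in\Gamma_{<r}}|\phi(\gamma)|^2,
\]
where $\phi=\phi_{v,w}$ and $v,w$ are $K$-finite unit vectors. Write $\bd=\bd(\pi)$ and $V=\vol(\Gamma\backslash G)$. Fix an open neighbourhood $U\subset G_{<1/2}$ of $e$ whose translates $\gamma U$ are disjoint. For small $\eta>0$, let $U_\eta\subset U$ be the ball of radius $\eta$ about $e$ for a fixed Riemannian metric on $G$.

The left-invariant derivatives of $(x,y)\mapsto\phi(x^{-1}\gamma y)=\langle\pi(\gamma y)v,\pi(x)w\rangle$ are functions of the same form, with $v,w$ replaced by other $K$-finite vectors. The Sobolev inequality on $U\times U$ therefore provides finitely many $K$-finite coefficients $\phi_j$, independent of $\gamma$ and $\eta$, such that
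\[
\sup_{x,y\in U_\eta}|\phi(x^{-1}\gamma y)-\phi(\gamma)|^2\ll\eta^2\sum_j\int_{U\times U}|\phi_j(x^{-1}\gamma y)|^2\,dx\,dy .
\]
For fixed $x\in U$, the sets $x^{-1}\gamma U$ with $\gamma\in\Gamma_{<r}$ are disjoint subsets of $G_{<r+1}$. By Theorem \ref{ALR}, the sum of the right-hand side over $\Gamma_{<r}$ is $O(\eta^2r^{\bd})$ for $r\geq1$.

Choose a non-negative $\psi\in C_c(U_\eta)$ of integral $1$, and put
\[
N_\psi(r):=\sum_{\gamma\in\Gamma_{<r}}\iint|\phi(x^{-1}\gamma y)|^2\,\psi(x)\psi(y)\,dx\,dy .
\]
By Minkowski's inequality,
\begin{equation}\label{mink}
|N(r)^{1/2}-N_\psi(r)^{1/2}|\ll\eta\,r^{\bd/2},
\end{equation}
with a constant independent of $\eta$. Let $\Psi(x)=\sum_\gamma\psi(\gamma x)$ and $\theta(g)=\int_{\Gamma\backslash G}\Psi(xg)\Psi(x)\,dx$. Since $|\br(x^{-1}\gamma y)-\br(\gamma)|<1$ for $x,y\in U$, unfolding gives
\begin{equation}\label{sandwich}
\int_{G_{<r-1}}|\phi|^2\,\theta\,dg\ \leq\ N_\psi(r)\ \leq\ \int_{G_{<r+1}}|\phi|^2\,\theta\,dg .
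\end{equation}

The function $\theta$ is bounded. By the Howe--Moore theorem \cite{HM}, $\theta(g)\to1/V$ when all the components of $g$ tend to infinity. If $\Gamma$ is irreducible, this holds as soon as $g\to\infty$. Now consider the measures $r^{-\bd}\,1_{G_{<r}}|\phi|^2\,dg$, whose total mass tends to $1/\bff(\pi)$. If $\bd>0$, the mass they give to a compact set tends to $0$. If $\bd=n+2\ell$, the same holds for any set on which one component is bounded: use $\phi=O(\Xi)$ and apply \eqref{Xi} to the other factors.

Under either hypothesis, \eqref{sandwich} shows that $r^{-\bd}N_\psi(r)\to1/(V\bff(\pi))$. We conclude by letting $\eta\to0$ in \eqref{mink}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
It remains to prove (2) and (3).

Assume that \eqref{KYDrel} holds for all vectors. The uniform boundedness principle, applied in $v$ and then in $w$, gives
\begin{equation}\label{uniform}
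\sum_{\gamma\in\Gamma_{<r}}|\phi_{v,w}(\gamma)|^2\ll r^{\bd(\pi)}\|v\|^2\|w\|^2\qquad(v,w\in\mathcal H,\ r\geq1).
\end{equation}
By duality and Proposition \ref{lattice}(1), this is equivalent to
\begin{equation}\label{RD}
\|\lambda(f)\|\ll r^{\bd(\pi)/2}\|f\|_2\quad\text{for all $f$ supported in }\Gamma_{<r}.
\end{equation}
Suppose that $\Gamma$ is not cocompact, and let $u$ be as in Proposition \ref{lattice}(2). The indicator function $f$ of $\{u,\dots,u^k\}$ is supported in a ball of radius $O(\log k)$. It satisfies $\|f\|_2=\sqrt k$, and $\|\lambda(f)\|=k$ because $\langle u\rangle$ is amenable. This contradicts \eqref{RD}; it is the obstruction found in \cite{Jol}.

Next, apply \eqref{RD} to the restriction $f$ of $\Xi$ to $\Gamma_{<r}$. Since $\|f\|_2^2=\langle\pi_0(f)1,1\rangle\leq\|\lambda(f)\|$, we obtain $\|f\|_2^2\ll r^{\bd(\pi)}$. On the other hand, $\|f\|_2^2\asymp r^{n+2\ell}$ by Proposition \ref{Kfinite} for $\pi_0$. So $\bd(\pi)\geq n+2\ell$, and equality follows. This proves (2).

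Conversely, let $G$ be in the class $\mathcal L$, let $\Gamma$ be cocompact and let $\bd(\pi)=n+2\ell$. The ball $\Gamma_{<r}$ is covered by $O(r^n)$ shells $\Gamma(H)$, each with $\Pi(H)\ll r^\ell$. So Corollary \ref{shell} gives \eqref{uniform}. By the Cauchy--Schwarz inequality, the forms on the left of \eqref{KYDrel} are then bounded on $\mathcal H^4$ uniformly in $r\geq1$. They converge to the stated limit on the dense subspace of $K$-finite vectors by Proposition \ref{Kfinite}, hence everywhere. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Relation \eqref{BBPrel} is known for continuous functions \cite[Theorem 1.1]{BBP}. By density and the uniform boundedness principle, it holds on all of $L^2(B)$ if and only if
\begin{equation}\label{uniformBBP}
\sum_{\gamma\in\Gamma_T}\frac{|\phi_{v,w}(\gamma)|^2}{\Xi(\gamma)^2}\ll|\Gamma_T|
\end{equation}
for all unit vectors $v,w$ and all $T\geq1$.

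Let $G$ be in the class $\mathcal L$ and let $\Gamma$ be cocompact. By Corollary \ref{shell} and \eqref{Xi}, the shell $\Gamma(H)$ contributes $O(e^{2\rho(H)})$ to the left-hand side of \eqref{uniformBBP}. Sum over the $H\in\mathcal N$ with $\|H\|\leq T+1$. The sets $S(H,1)$ have bounded overlap, so by \eqref{volume} the total is $O(\vol\{L\leq T+2\})$. By cocompactness, every point of the Riemannian ball of radius $T+2$ about $o$ is at distance $O(1)$ from $\Gamma_T\,o$. This volume is therefore $O(|\Gamma_T|)$, which proves \eqref{uniformBBP}.

Now let $G$ be arbitrary. Suppose that \eqref{uniformBBP} holds and that $\Gamma$ is not cocompact. The average in \eqref{uniformBBP} is concentrated near the direction of $\rho$, so we translate the powers of a unipotent element into that region. For non-zero $H\in\fa^+$, let $H_\perp$ be the orthogonal projection of $H$ to $\ker\rho$. Then
\[
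\Delta(H):=\|\rho\|\,\|H\|-\rho(H)\asymp\|H_\perp\|^2/\|H\| .
\]

Let $T$ be large. The set $\Gamma_T$ is covered by $O(T^n)$ sets $S(H,1)$. By discreteness and \eqref{volume}, each contains $O(e^{2\rho(H)})$ elements of $\Gamma$. Proposition \ref{lattice}(3) then provides $h\in\Gamma_T$ with $\rho(\kappa(h))\geq\|\rho\|T-O(\log T)$. It follows that
\[
L(h)=T+O(\log T),\qquad\|\kappa(h)_\perp\|^2=O(T\log T).
\]
Let $u$ be as in Proposition \ref{lattice}(2). By \eqref{lip}, each $\gamma=u^kh$ with $1\leq k\leq e^{\sqrt T}$ satisfies $\kappa(\gamma)=\kappa(h)+O(\sqrt T)$. Hence
\[
L(\gamma)=T+O(\sqrt T),\qquad\Delta(\kappa(\gamma))=O(\log T).
\]
Among these elements we can find a set $E$, with $|E|\gg e^{\sqrt T}/\sqrt T$, on which $L$ takes its values in a single interval $[T'-1,T')$. By Proposition \ref{lattice}(3) and \eqref{Xi}, every $\gamma\in E$ satisfies
\[
|\Gamma_{T'}|\,\Xi(\gamma)^2\leq T^{O(1)}e^{2\Delta(\kappa(\gamma))}\leq T^{O(1)} .
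\]
So \eqref{uniformBBP}, at the radius $T'$, gives $\sum_{\gamma\in E}|\phi_{v,w}(\gamma)|^2\leq T^{O(1)}$ for all unit vectors $v,w$. By the Cauchy--Schwarz inequality, $\|\pi_0(1_E)\|^2\leq|E|\,T^{O(1)}$.

But $E$ lies in a coset of the amenable group $\langle u\rangle$, so $\|\pi_0(1_E)\|=\|\lambda(1_E)\|=|E|$. Thus $|E|\leq T^{O(1)}$, which is false for large $T$. Hence $\Gamma$ is cocompact.
\end{proof}

\end{document}
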